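# The rigidity of spectral data for nonlinear Klein-Gordon models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deformed inverse scattering scheme has been proposed for nonlinear Klein-Gordon models, in which the Jost function $a(\lambda,t)$ should be conserved along suitable solutions. We determine these solutions for every non-negative analytic potential with massive vacua. The initial data may have any size and topological charge, and include all superpositions of boosted kinks with Gaussian or compactly supported perturbations. If $a$ is conserved along one such solution, during an arbitrarily short time, then either the model is sine-Gordon or the solution is a vacuum or a single travelling kink. Outside sine-Gordon, we also show that $|a(\lambda,t)|$ oscillates forever as two kinks separate, so it is not conserved asymptotically either.

## 1. Introduction

Integrable field theories owe their solvability to an auxiliary linear problem whose spectrum does not change with time. For the sine-Gordon model, the Jost function $a(\lambda)$ of this problem is constant along every solution and generates the conserved charges [1]. Such behaviour is rare, and the Klein-Gordon potentials with higher conservation laws were classified long ago [2, 3].

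That classification concerns laws valid for all solutions. Quasi-integrability asks for laws valid along particular ones. Ferreira and Zakrzewski showed that a space-time parity of the solution makes the charges of an anomalous Lax pair return to their initial values [4]. The mechanism has been related to PT symmetry [5, 6], exactly conserved charges have been reported for configurations with space reflection symmetry [7], and the approach has recently been extended to defects [8].

Palheta, Assis and Gonçalves [9] applied this idea to the spectral data. They attached a Lax pair to an arbitrary potential and argued, from its form at spatial infinity, that $\partial_t a$ is a constant imaginary multiple of $a$, vanishing for degenerate vacua. They reported numerical conservation in four non-integrable models and a failure in a fifth, and attributed conservation to the initial condition and its symmetry. Which solutions obey the law was left undetermined.

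We answer this question for a class of data that is dense in every topological sector. Outside sine-Gordon, the law holds only for vacua and single kinks (Theorem 1). No symmetric collision in the class satisfies it, which corrects the conclusion of [9]. Unlike [2, 3], we assume conservation along only one solution. We also find how $|a|$ actually behaves long before or after a collision (Theorem 2).

Several tools are classical: perturbation formulas for scattering data [10, 11], the redundant poles produced by exponential tails [12, 13], expansions of Klein-Gordon fields in decaying exponentials [14], phase retrieval through complex zeros [15], and a positivity argument of Klaus–Shaw type [16].

Section 2 introduces the Lax pair and the class of solutions. Section 3 continues the spectral data to complex $\lambda$ and studies their poles. Section 4 treats the time evolution and proves the classification. Specific potentials and collisions are discussed in section 5, and section 6 contains final remarks.

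## 2. The deformed Lax representation and the admissible fields

Consider
$$
\phi_{tt}-\phi_{xx}+V'(\phi)=0, \tag{2.1}
$$
where $V\ge0$ is real-analytic on $\mathbb R$ and $V''>0$ at its zeros, the vacua. Then $V=\frac12W^2$, with $W$ real-analytic and having simple zeros. This signed root is the one that reproduces the sine-Gordon pair. We set the coupling $\beta$ of [9] to one by the scaling $\phi\to\beta\phi$, $V\to\beta^2V$.

Let $k=\frac12(\lambda-\lambda^{-1})$ and $\omega=\frac12(\lambda+\lambda^{-1})$. After a cyclic relabelling of the Pauli matrices, the first Lax pair of [9] is $\psi_x=U\psi$, $\psi_t=M\psi$, with
$$
U=\tfrac i2\left(kW'\sigma_3+\tfrac\omega2W\sigma_1+\tfrac12\phi_t\sigma_2\right),\qquad
M=\tfrac i2\left(\omega W'\sigma_3+\tfrac k2W\sigma_1+\tfrac12\phi_x\sigma_2\right). \tag{2.2}
$$
On solutions of (2.1), its curvature is
$$
F=U_t-M_x+[U,M]=\tfrac i2\,\mathcal A(\phi)\,(k\phi_t-\omega\phi_x)\,\sigma_3,\qquad \mathcal A=W''+\tfrac14W. \tag{2.3}
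$$
By *sine-Gordon* we mean $\mathcal A\equiv0$, that is, $V=m^2(1-\cos(\phi-\phi_0))$.

Define analytic functions $\rho(\phi)>0$ and $\alpha(\phi)$ by $W'+\frac i2W=\rho e^{i\alpha}$. Write $s=\sin\alpha$, $c=\cos\alpha$ and $G=e^{-i\alpha\sigma_2/2}$. Then
$$
W=2\rho s,\quad W'=\rho c,\quad \rho'=\mathcal Ac,\quad 2\rho\alpha'=\rho-2\mathcal As,\quad G\sigma_3G^{-1}=c\sigma_3+s\sigma_1. \tag{2.4}
$$

**Admissible solutions.** A smooth real solution is *admissible* if there are vacua $\phi_\pm$ such that, as $x\to\pm\infty$, both $\phi(x,0)-\phi_\pm$ and $\phi_t(x,0)$ have the form
$$
\sum_{\nu\in\Sigma}f_\nu e^{-\nu|x|}+O(e^{-\epsilon x^2}). \tag{2.5}
$$
Here $\Sigma\subset(0,\infty)$ is a finitely generated additive semigroup, the series converge absolutely for large $|x|$, and the remainder bound holds for every derivative. The series may vanish. Nothing beyond smoothness is required on bounded intervals. We put $m_\pm=|W'(\phi_\pm)|$.

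A kink $K(\gamma(x-vt))$, with $K'=\pm W(K)$ and $\gamma=(1-v^2)^{-1/2}$, has tails that are convergent power series in $e^{-m_\pm\gamma|x|}$. Hence finite superpositions of kinks give admissible data, even if the kinks are borrowed from another model, provided the two limits are vacua of $V$.

Admissibility persists in time. For $u=\sum u_\nu e^{-\nu x}$ let $\|u\|_X=\sum|u_\nu|e^{-\nu X}$. This is a Banach algebra norm, and it decreases at least like $e^{-\nu_{\min}X}$, where $\nu_{\min}=\min\Sigma$. The field $\phi^0=\phi_++u$ solves (2.1) when
$$
\ddot u_\nu-\nu^2u_\nu=-[V'(\phi_++u)]_\nu. \tag{2.6}
$$
The Duhamel kernel of (2.6) is bounded by $e^{\nu|t-t'|}/\nu_{\min}$, and the right side is Lipschitz near $u=0$, uniformly in $X$. The Duhamel map therefore contracts a small ball in the norm $\sup_{|t|\le T}e^{-C|t|}\|u(t)\|_{X+|t|}$, if first $C$ and then $X$ are large. This gives $\phi^0$ for $x>X+|t|$, and its derivatives converge after increasing $X$.

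The difference $\phi-\phi^0$ solves a linear wave equation with bounded coefficients. By d'Alembert's formula and Gronwall's inequality, it and its derivatives keep their Gaussian decay. The left end is treated in the same way.

## 3. The spectral data and their poles

### 3.1 Jost solutions

For real $\lambda\ne0$, let $\Psi^\pm=(\psi_1^\pm,\psi_2^\pm)$ solve $\Psi_x=U\Psi$ with $\Psi^\pm\sim G(\phi_\pm)e^{ikm_\pm x\sigma_3/2}$ as $x\to\pm\infty$. The spectral data are given by
$$
\Psi^-=\Psi^+S,\qquad S=\begin{pmatrix}a^*&b\\-b^*&a\end{pmatrix},\qquad aa^*+bb^*=1, \tag{3.1}
$$
where $f^*(\lambda)=\overline{f(\bar\lambda)}$. Thus $a=\det(\psi_1^+,\psi_2^-)$. This is the Jost function of [9], up to normalization and the choice of diagonal entry.

We use three symmetries.

- For real $\lambda$, $\Psi^\pm(-\lambda)=\overline{\Psi^\pm(\lambda)}$.
- Replacing $W$ by $-W$ conjugates $U$ by $\sigma_2$ and preserves $S$. We may therefore take $\alpha(\phi_+)=0$.
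- The reflected solution $\tilde\phi(x,t)=\phi(-x,-t)$ has $\tilde\Psi^\pm(x,t)=\sigma_2\Psi^\mp(-x,-t)\sigma_2$, so that
$$
\tilde a(\lambda,t)=a(\lambda,-t),\qquad \tilde b(\lambda,t)=-b^*(\lambda,-t). \tag{3.2}
$$

We abbreviate $m=m_+$, $\varphi=\phi-\phi_+$ and $\langle\lambda\rangle=|\lambda|+|\lambda|^{-1}$.

To study large $\lambda$, put $y_\pm=m_\pm x+\int_{\pm\infty}^x(\rho-m_\pm)\,dx'$ and $L(t)=y_--y_+$. Since $\omega=k+\lambda^{-1}$, the vector $\chi=e^{-iky_+/2}G^{-1}\psi_1^+$ satisfies
$$
\chi(x)=e_1-\frac i2\int_x^\infty\operatorname{diag}\big(1,e^{ik(y_+(x')-y_+(x))}\big)E\chi\,dx',
\qquad E=\left(\tfrac12\phi_t+\alpha_x\right)\sigma_2+\frac W{2\lambda}G^{-1}\sigma_1G .
$$
For $\operatorname{Im}\lambda\ge0$ and $|\lambda|\ge1$, the kernel is bounded and $E$, $E_t$ are uniformly integrable. Volterra iteration gives $\chi=O(1)$ and $\chi_t=O(|\lambda|)$. As $E$ is off-diagonal up to $O(1/\lambda)$, the Riemann–Lebesgue lemma gives $\chi\to e_1$.

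The same argument applies to $\psi_2^-$. It also applies for $|\lambda|\le1$, using $\omega=-k+\lambda$ and $G^{-1}$ in place of $G$. Hence $Y=(e^{-iky_+/2}\psi_1^+,\,e^{iky_-/2}\psi_2^-)$ satisfies, as $\lambda\to0$ or $\infty$ in the closed upper half-plane,
$$
Y=O(1),\qquad Y_t=O(\langle\lambda\rangle),\qquad \det Y=e^{ikL/2}a\to\pm1. \tag{3.3}
$$
In particular, $a$ has no zeros near $0$ or $\infty$ in that half-plane.

### 3.2 Continuation to complex $\lambda$

Let $U^0=\frac i2km\sigma_3+\sum U_\nu e^{-\nu x}$ be the Lax matrix of the series $\phi^0$, and let $\Psi^0$ be its Jost matrix at $+\infty$. Substituting $\psi_2^0=e^{-ikmx/2}(e_2+\sum g_\nu e^{-\nu x})$ gives
$$
-\operatorname{diag}(\nu+ikm,\ \nu)\,g_\nu=\sum_{\nu'+\nu''=\nu}U_{\nu'}g_{\nu''},\qquad g_0=e_2. \tag{3.4}
$$
Let $\mathcal P$ be the set of $\lambda$ with $k\in\pm i(\Sigma/m_+\cup\Sigma/m_-)$, and let $\delta=\min\{1,\operatorname{dist}(k,k(\mathcal P))\}$.

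In the norm $\|\cdot\|_X$, the linear map defined by (3.4) is bounded by $C\langle\lambda\rangle\delta^{-1}e^{-\nu_{\min}X}$. It is a contraction for some $X=O(\log(\langle\lambda\rangle/\delta))$. Gronwall's inequality then gives $\log|\psi_2^0|\le C\langle\lambda\rangle\log(\langle\lambda\rangle/\delta)$ at any fixed large $x$. The first column follows by conjugation.

To include the Gaussian remainder, let $\mathcal T$ and $\mathcal T^0$ be the propagators of $U$ and $U^0$. For large $x$,
$$
\Psi^+=\Gamma\Psi^0,\qquad \Gamma(x)=1+\int_x^\infty \mathcal T(x,x')\,(U^0-U)(x')\,\mathcal T^0(x',x)\,dx'. \tag{3.5}
$$
The integrand is $O(\langle\lambda\rangle e^{C\langle\lambda\rangle(x'-x)-\epsilon x'^2})$. So $\Gamma$ is holomorphic on $\mathbb C^*=\mathbb C\setminus\{0\}$, and $\log|\Gamma|\le C\langle\lambda\rangle^2$.

It follows that $\Psi^\pm$, $a$ and $b$ are meromorphic on $\mathbb C^*$, with poles only in $\mathcal P$. Away from $\mathcal P$ they are $C^1$ in $t$, and
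$$
\log(|a|+|b|)\le C\langle\lambda\rangle^2+C\langle\lambda\rangle\log(1/\delta). \tag{3.6}
$$
The columns $\psi_1^+$ and $\psi_2^-$ have no poles in the upper half-plane.

Put $\Omega_\nu=\sqrt{\nu^2-m^2}$. For $\nu>m$, the equation $k=i\nu/m$ has two simple roots $\lambda_\nu^\pm$, at which $\omega=\pm i\Omega_\nu/m$. The factor $(\nu+ikm)^{-1}$ occurs at most once in each term generated by (3.4), so the poles there are at most simple. The residue of $\psi_2^0$ decays at $+\infty$ and is therefore a multiple of $\psi_1^0$. Using (3.5) and $\psi_2^-=b\psi_1^++a\psi_2^+$, we find at $\lambda_\nu^\pm$
$$
\lim(\nu+ikm)\psi_2^+=r_\nu^\pm\psi_1^+,\qquad \lim(\nu+ikm)\,b=-a\,r_\nu^\pm. \tag{3.7}
$$
Here $-r_\nu^\pm$ is the first component of the right side of (3.4). It is a polynomial in the $u_{\nu'}$ and $\dot u_{\nu'}$, and the indices in each monomial add up to $\nu$. In particular, $r_\nu^\pm$ is defined for any formal complex solution of (2.6).

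### 3.3 The poles of a travelling tail

Suppose that $V$ is not sine-Gordon. There is then an integer $n\ge2$ with
$$
\mathcal A=A_0\varphi^{n-2}+O(\varphi^{n-1}),\quad A_0\ne0,\qquad W=2m\sin(\varphi/2)+O(\varphi^n). \tag{3.8}
$$
Let $\Phi(z)=z+O(z^2)$ be the analytic solution of $mz\Phi'=W(\phi_++\Phi)$. For $\nu_0>0$, $\Omega_0=\pm\Omega_{\nu_0}$ and $A\neq0$, we call
$$
u=\Phi\big(Ae^{-\nu_0x+\Omega_0t}\big) \tag{3.9}
$$
a *travelling tail*. It solves (2.6), with $\phi_x=-\gamma W$ and $\phi_t=\gamma vW$, where $\gamma=\nu_0/m$ and $v=\Omega_0/\nu_0$. The velocity $v$ is imaginary if $\nu_0<m$. Since $r_{l\nu_0}^\pm$ is proportional to $(Ae^{\Omega_0t})^l$, we may take $A>0$ and $t=0$ to decide whether it vanishes.

Set $\zeta=k/\gamma$ and $dy=\gamma\rho\,dx$. Because $\omega^2+\gamma^2v^2=k^2+\gamma^2$, the substitution $\psi=\operatorname{diag}\big(\frac{\omega-i\gamma v}{k-i\gamma},1\big)f$ gives
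$$
f_y=\tfrac i2\big[\zeta(c\sigma_3+s\sigma_1)+s\sigma_2\big]f,\qquad \phi_y=-2s. \tag{3.10}
$$
This substitution is regular and invertible at $\zeta=il$ for $l\ge2$. With $f=G\chi$, (2.4) gives
$$
\chi_y=\tfrac i2(\zeta\sigma_3+w\sigma_2)\chi,\qquad w=s+\alpha_y=2\mathcal As^2/\rho .
$$
By (3.8), $w$ is a convergent power series in $e^{-y}$ that starts exactly at order $n$.

Let $\chi\sim e^{-i\zeta y/2}e_2$ be the Jost solution. The analogue of (3.4) shows that its poles are simple and lie at $\zeta=il$, with $l$ in a set of integers $\mathcal L$ whose least element is $n$. This set does not depend on $\nu_0$, $\Omega_0$ or $A$.

We claim that $\mathcal L$ is infinite. Suppose not, and put $p(\zeta)=\prod_{l\in\mathcal L}(\zeta-il)$. On the circles $|\zeta|\in\mathbb N+\frac12$, all denominators of the recursion have modulus at least $\frac12$. So $e^{i\zeta y/2}\chi$ is uniformly bounded on these circles for large $y$. By Cauchy's estimates, $p\,e^{i\zeta y/2}\chi$ is a polynomial in $\zeta$ of degree at most $\deg p$.

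The solution of $\phi_y=-2s$ extends analytically to all real $y$. It never reaches a vacuum, so $s>0$ throughout. By analyticity in $y$, the polynomial property holds on the whole line. For real $\zeta$ we have $|\chi|=1$, so the coefficients of the polynomial are bounded in $y$.

Consequently, the residue of $\chi$ at $\zeta=in$ is $O(e^{ny/2})$ as $y\to-\infty$. It is also $O(e^{-ny/2})$ as $y\to+\infty$. We obtain a nonzero solution of (3.10), with $\zeta=in$, that decays at both ends. This is impossible, since
$$
\partial_y\operatorname{Re}(f_1\bar f_2)=-\tfrac s2\left[(n+1)|f_1|^2+(n-1)|f_2|^2\right]<0 .
$$
We have proved the following.

**Lemma 1.** *If $V$ is not sine-Gordon, there is an infinite set $\mathcal L$ of integers, with $\min\mathcal L=n$, such that every travelling tail has $r_{l\nu_0}^+\ne0$ and $r_{l\nu_0}^-\ne0$ whenever $l\in\mathcal L$ and $l\nu_0>m$.*

By (3.3) and (3.7), it follows that $b\not\equiv0$ for every kink of such a model.

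## 4. Time evolution of the spectral data

### 4.1 The exact law

For real $\lambda$, the matrix $Z=\Psi^-_t-M\Psi^-$ satisfies $Z_x=UZ+F\Psi^-$. The limits of $(\Psi^+)^{-1}Z$ at $+\infty$ and $-\infty$ are $\dot S-\frac i2\omega m_+\sigma_3S$ and $-\frac i2\omega m_-S\sigma_3$. Integrating its derivative, as in soliton perturbation theory [10, 11], gives
$$
\partial_ta=-\frac{i\omega}2(m_+-m_-)\,a+\frac i2\int_{\mathbb R}\mathcal A(\phi)(k\phi_t-\omega\phi_x)\det(\psi_1^+,\sigma_3\psi_2^-)\,dx. \tag{4.1}
$$
The integral is absent from the law obtained in [9].

We now find all admissible solutions for which
$$
\partial_ta(\lambda,t)=i\varpi(\lambda)\,a(\lambda,t),\qquad \lambda\in\Lambda,\quad t\in I. \tag{4.2}
$$
Here $\varpi$ is any real function, $I$ is any interval of positive length, and $\Lambda\subset\mathbb R\setminus\{0\}$ has an accumulation point in $\mathbb R\setminus\{0\}$. Conservation is the case $\varpi=0$. By translating time and shrinking $I$, we may take $I=[-T,T]$.

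### 4.2 The phases of $a$ and $b$

Assume only that $|a(\lambda,t)|$ is independent of $t\in I$ for $\lambda\in\Lambda$. By the identity theorem and (3.1), $aa^*$ and $bb^*$ are independent of $t$ on $\mathbb C^*$.

Let $f$ be $a$ or $b$, and suppose $f\not\equiv0$. Its zeros and poles lie in a fixed discrete set, made of $\mathcal P$ and the zeros of $ff^*$. By the argument principle their orders do not depend on $t$. Hence
$$
f(\lambda,t)=e^{i\Theta(\lambda,t)}f(\lambda,0),
$$
with $\Theta$ holomorphic on $\mathbb C^*$, $C^1$ in $t$, and zero at $t=0$. It is real on the real axis, and it is odd because $f(-\lambda)=\overline{f(\lambda)}$ there.

First, $\Theta$ is a Laurent polynomial. If $\Sigma$ has $N$ generators, it has $O(R^N)$ elements below $R$. There are therefore radii $R\to\infty$ with $\delta\ge R^{-N-1}$ on $|\lambda|=R$. On these circles, (3.6) bounds $\log|f|$ above by $CR^2$, and Jensen's formula bounds its mean below by $-CR^N\log R$. The mean of $|\operatorname{Im}\Theta|$ is thus $O(R^{N+2})$, so $\Theta$ has at most a pole at infinity. The same holds at zero.

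Next, suppose the pole at infinity has order $d\ge3$ at some time. The sector $|\arg\lambda|\le\pi/5$ contains finitely many poles of $f$, which we cancel with a polynomial $p$. By (3.6),
$$
f_1(\lambda)=p(\lambda)f(\lambda,0)\exp(-\lambda^{9/4}-\lambda^{-9/4})
$$
is bounded in the sector. Since $|f(\lambda,0)|=|f(\lambda,t)|e^{\operatorname{Im}\Theta}$, it is $O(e^{-\epsilon|\lambda|^3})$ on one of the rays $\arg\lambda=\pm\pi/(4d)$.

For any $\kappa>0$, the function $f_1e^{\kappa\lambda^{5/2}}$ is bounded on this ray and on both edges. The ray cuts the sector into two parts of opening less than $2\pi/5$, so the function is bounded by the Phragmén–Lindelöf principle. It is then bounded by its supremum on the edges, which does not depend on $\kappa$. Letting $\kappa\to\infty$ gives $f_1\equiv0$, a contradiction. The same argument applies at zero. Taking $\Theta=0$ if $f\equiv0$, we obtain:

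**Lemma 2.** *If $|a|$ is independent of $t\in I$ on $\Lambda$, then $a(t)=e^{i\Theta_a}a(0)$ and $b(t)=e^{i\Theta_b}b(0)$, where $\Theta_a$ and $\Theta_b$ are linear combinations of $k$ and $\omega$ with real $C^1$ coefficients depending on $t$.*

Write $\Theta_b-\Theta_a=-m\xi(t)k+\eta(t)\omega$. By (3.3) and (3.7), for all large $\nu$,
$$
r_\nu^\pm(t)=r_\nu^\pm(0)\,e^{\nu\xi\mp\Omega_\nu\eta/m},\qquad \Pi_\nu(t):=r_\nu^+r_\nu^-=\Pi_\nu(0)\,e^{2\nu\xi(t)}. \tag{4.3}
$$

### 4.3 The evolution of the residues

We compare (4.3) with the evolution imposed by the field equation. Assume that $V$ is not sine-Gordon and that $u\not\equiv0$.

Equation (2.6) is triangular: $\ddot u_\nu-\Omega_\nu^2u_\nu$ is a polynomial, without linear terms, in the $u_{\nu'}$ with $\nu'<\nu$. Fix a linear right inverse of $\partial_t^2-\Omega_\nu^2$ that maps each polynomial multiple of $e^{\Omega t}$ to another such multiple. Then $u_\nu$ is the resulting particular solution plus
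$$
A_\nu^+e^{\Omega_\nu t}+A_\nu^-e^{-\Omega_\nu t},
$$
or plus $A+A't$ if $\nu=m$. We call $(\nu,\pm\Omega_\nu)$ a *mode* if it has a nonzero amplitude, and $\pm\Omega_\nu/\nu$ its velocity. Distinct modes have distinct velocities.

By induction, $r_\nu^\pm$ is a polynomial in the amplitudes. A monomial built from modes $(\nu_i,\Omega_i)$ has $\sum\nu_i=\nu$, and it multiplies a polynomial in $t$ times $e^{t\sum\Omega_i}$. In particular, $r_\nu^\pm$ is entire of exponential type in $t$. If $\Pi_\nu$ has no complex zeros, Hadamard's theorem shows that each of $r_\nu^\pm$ is a single exponential.

We show that $\Pi_\nu\not\equiv0$ for arbitrarily large $\nu$, and we determine when
$$
\Pi_\nu(t)=\Pi_\nu(0)e^{2\nu vt}\quad\text{for a fixed $v$ and all large }\nu. \tag{4.4}
$$

*Infinitely many modes.* Suppose infinitely many modes have positive frequency, the negative case being symmetric. Take such a mode $(\nu,\Omega_\nu)$ with $\nu$ large. A monomial of degree $l$ that contributes the frequency $n\Omega_\nu$ to $r_{n\nu}^\pm$ satisfies
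$$
\sum_{i=1}^l(\nu_i-\Omega_i)=n(\nu-\Omega_\nu),\qquad \sum_{i=1}^l(\nu_i+\Omega_i)=n(\nu+\Omega_\nu).
$$
The first sum tends to zero as $\nu\to\infty$. Each of its terms has positive real part, which is at least $\nu_{\min}$ unless $\Omega_i>0$. So all $\Omega_i$ are positive. Multiplying the two sums and using Cauchy–Schwarz gives $n^2m^2\ge l^2m^2$. Thus either $l<n$, or the monomial is $(A_\nu^+)^n$.

Monomials of degree $l<n$ have the same coefficients as for $W=2m\sin(\varphi/2)$. Indeed, by (3.8), $V'$ and the off-diagonal entries of $U$ differ from their sine-Gordon values at order $n$, the diagonal entries differ at order $n-1$, and every term of a residue contains an off-diagonal entry.

For sine-Gordon, flatness and uniqueness in (3.4) give $\partial_t\psi_2^0=(M+\frac i2\omega m)\psi_2^0$ for every formal solution. Taking residues gives $\dot r_{n\nu}^\pm=\mp\Omega_{n\nu}r_{n\nu}^\pm$. Since $\Omega_{n\nu}\ne n\Omega_\nu$, the monomials with $l<n$ contribute nothing at frequency $n\Omega_\nu$.

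The coefficient of $(A_\nu^+)^n$ is that of the travelling tail (3.9), and it is nonzero by Lemma 1. Both $r_{n\nu}^\pm$ therefore contain the frequency $n\Omega_\nu$, and $\Pi_{n\nu}\not\equiv0$. If (4.4) held, both would be single exponentials, and $v=\Omega_\nu/\nu$. This cannot hold for infinitely many $\nu$, so (4.4) fails.

*Finitely many modes.* Choose a mode $(\nu_0,\Omega_0)$ whose velocity is a vertex of the convex hull, in $\mathbb C$, of all the velocities. For any monomial, $\sum\Omega_i/\sum\nu_i$ is a convex combination of velocities. So only the chosen mode contributes the frequency $l\Omega_0$ to $r_{l\nu_0}^\pm$.

If the mode has the form $Ae^{\Omega_0t}$, this contribution is the residue of the travelling tail (3.9). If it has the form $A+A't$ with $A'\ne0$, the coefficient of $t^l$ is the residue of the static tail of amplitude $A'$. This is because time derivatives lower the degree and $\Omega_{lm}\ne0$ for $l\ge2$.

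In both cases Lemma 1 gives $\Pi_{l\nu_0}\not\equiv0$ for infinitely many $l$. If (4.4) holds, these residues are single exponentials. This excludes $A'\neq0$ and gives $\Omega_0/\nu_0=v$. Every vertex then equals $v$, so there is only one mode.

**Lemma 3.** *If $V$ is not sine-Gordon and $u\not\equiv0$, then $\Pi_\nu\not\equiv0$ for arbitrarily large $\nu$. If also (4.4) holds, then $u$ is a travelling tail of velocity $v$.*

### 4.4 A flat connection

Assume that $V$ is not sine-Gordon and that (4.2) holds. After the reflection (3.2) if necessary, there are two cases:

- **Case A:** the series part of the solution is nonzero at both ends.
- **Case B:** the series part vanishes at $+\infty$.

In Case A, let $\tilde\xi$ and $\tilde\Pi_{\nu}$ refer to the reflected solution. By (3.2), the coefficient of $k$ in $2\Theta_a$ is $m_+\xi(t)+m_-\tilde\xi(-t)$. By (4.2), it is linear in $t$.

Lemma 3 provides large $\nu,\nu'$ with $\Pi_\nu\not\equiv0$ and $\tilde\Pi_{\nu'}\not\equiv0$. By (4.3), a positive combination of the logarithmic derivatives of $\Pi_\nu(t)$ and $\tilde\Pi_{\nu'}(-t)$ is constant on $I$, and hence on $\mathbb C$. A zero of either entire function would produce a pole with positive residue. So $\Pi_\nu$ has no zeros, and $\xi=vt$ for some real $v$.

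Lemma 3 now shows that $u$ depends only on $x-vt$. Then $r_\nu^\pm(t)=r_\nu^\pm(0)e^{\nu vt}$, and (4.3) gives
$$
\xi=vt,\qquad\eta=0\qquad\text{(Case A)}. \tag{4.5}
$$

In both cases put $\theta_\pm=\frac12(\Theta_b\mp\Theta_a)$ and $\hat\Psi^\pm=\Psi^\pm e^{i\theta_\pm\sigma_3}$. By Lemma 2, $\hat\Psi^-=\hat\Psi^+S(0)$. So the matrix $B=\hat\Psi^\pm_t(\hat\Psi^\pm)^{-1}$ is the same for both signs, and
$$
U_t-B_x+[U,B]=0. \tag{4.6}
$$
For large $x$, (3.5) gives $B=\Gamma_t\Gamma^{-1}+\Gamma B^0\Gamma^{-1}$, where $B^0=-vU^0$ in Case A and $B^0=i\dot\theta_+\sigma_3$ in Case B. Thus $B$ is holomorphic on $\mathbb C^*$ for large $x$, and by (4.6) for all $x$.

Computing $B$ from the columns $\hat\psi_1^+,\hat\psi_2^-$ and using (3.3) gives $B=O(\langle\lambda\rangle)$ in the upper half-plane. Since $B$ is anti-Hermitian for real $\lambda$, the bound extends to the lower half-plane. By Liouville's theorem, $B$ contains only the powers $\lambda$, $1$ and $\lambda^{-1}$.

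Write $U=\frac i2\vec U\cdot\vec\sigma$ and $B=\frac i2\vec B\cdot\vec\sigma$, and let $\vec n_\pm=(s,0,\pm c)$ and $\vec e=(0,1,0)$. Using $B(-\lambda)=\overline{B(\lambda)}$ for real $\lambda$, we have
$$
\vec U=\tfrac\rho2(\lambda\vec n_++\lambda^{-1}\vec n_-)+\tfrac12\phi_t\vec e,\qquad
\vec B=\tfrac12(\lambda\vec B_++\lambda^{-1}\vec B_-)+h\vec e,
$$
with real coefficients. Equation (4.6) reads $\vec U_t-\vec B_x=\vec U\times\vec B$.

The terms in $\lambda^{\pm2}$ give $\vec B_\pm=(q\pm\tau)\vec n_\pm$ for some real $q,\tau$. The terms in $\lambda^{\pm1}$, with $\vec n_\pm\times\vec e=\mp\partial_\alpha\vec n_\pm$, give
$$
\tau_x=0,\qquad q_x=\rho_t,\qquad \rho\alpha_t-q\alpha_x=\tfrac12\tau\phi_t,\qquad \rho h=\tau\alpha_x+\tfrac12q\phi_t. \tag{4.7}
$$
The constant term gives
$$
\phi_{tt}=2h_x-2\tau\rho sc. \tag{4.8}
$$
Finally, $B\to i\dot\theta_+\sigma_3$ as $x\to+\infty$. Hence $\tau=\dot\eta$, $q\to-m\dot\xi$ and $h\to0$.

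### 4.5 Solving the flatness conditions

*Case A.* By (4.5), $\tau=0$, so (4.7) gives $\alpha'(\phi)(\rho\phi_t-q\phi_x)=0$. The zeros of $\alpha'$ are isolated, since $\alpha'(\phi_+)=\frac12$. If the second factor were nonzero on an open set, $\phi$ would be locally constant there, and the factor would vanish after all. Therefore $\rho\phi_t=q\phi_x$ everywhere, and
$$
(q/\rho)_x=\rho'(\rho\phi_t-q\phi_x)/\rho^2=0 .
$$
The limit at $+\infty$ gives $q/\rho=-v$, so $\phi$ depends only on $x-vt$. Then $(1-v^2)\phi_x^2=W^2$, and $\phi$ is a kink.

*Case B.* We show that $\phi\equiv\phi_+$. Put $\mu=\rho-\tau$ and $P=\phi_x-2h$. From (2.1), (2.4), (4.7) and (4.8),
$$
P_x=2\rho\mu sc,\qquad 2(qs)_x=\mu c\,\phi_t,\qquad 2(\mu s)_x=c\,(\rho P+q\phi_t).
$$
These show that $P^2-4s^2(\mu^2-q^2)$ is independent of $x$. It vanishes at $+\infty$, so
$$
P^2=4s^2(\mu^2-q^2). \tag{4.9}
$$
With $D=2\rho\alpha'-\tau=\mu-2\mathcal As$, equations (4.7) also give
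$$
D\phi_t=2\alpha'q\phi_x,\qquad Dq_x=2\rho'\alpha'q\phi_x. \tag{4.10}
$$

Suppose $\varphi(\cdot,t)\not\equiv0$ at some $t\in I$, and fix this time. Let $x_0\le+\infty$ be the right end of its support. We work in a left neighbourhood of $x_0$ where $\varphi$ is small. Let $J$ be a component of $\{\varphi\ne0\}$ there, with right end $x_1\le x_0$. The inequality
$$
|\phi_x|\le C|\varphi|\quad\text{on $J$ near }x_1 \tag{4.11}
$$
is impossible by Gronwall's lemma. Indeed, either $x_1$ is finite and $\varphi(x_1)=0$, or $x_1=+\infty$ and $\varphi$ has Gaussian decay.

If $q$ is a function $Q(\varphi)$ on $J$, then $P^2=H(\varphi)$ with $H=4s^2(\mu^2-Q^2)$. Differentiating gives
$$
|H'(\varphi)|\,|\phi_x|=4\sqrt{H}\,|\rho\mu sc|\asymp\sqrt H\,|\mu\varphi|, \tag{4.12}
$$
where $\asymp$ means that the ratio lies between positive constants.

Suppose first that $\tau\ne m$. Then $D$ and $\mu$ are nonzero at $\varphi=0$. By (4.10), $q=Q(\varphi)$ on the whole neighbourhood, with $Q$ analytic at zero. The function $H$ is not identically zero, because $P_x\ne0$ on $J$. Let $l\ge2$ be its order at zero. After shrinking the neighbourhood, (4.12) gives $|\phi_x|\asymp|\varphi|^{2-l/2}$ wherever $\varphi\ne0$.

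For $l=2$ this is (4.11). For $l\ge3$, Rolle's theorem excludes a component with $\varphi$ tending to zero at both ends, so there is only one component and $x_1=x_0$. Integrating $|\phi_x|\ge C^{-1}|\varphi|^{1/2}$ shows that $x_0$ is finite and that $|\varphi|$ is at least a positive multiple of $(x_0-x)^2$. But a smooth function vanishes to infinite order at the end of its support.

Suppose now that $\tau=m$. By (2.4) and (3.8),
$$
\mu\sim\frac{A_0}{n-1}\varphi^{n-1},\qquad 2\rho'\alpha'\sim A_0\varphi^{n-2},\qquad D=-\frac{n-2}{n-1}A_0\varphi^{n-1}+O(\varphi^n).
$$
If $D\not\equiv0$ as a function of $\varphi$, then (4.10) gives $q=Q(\varphi)$ on $J$, where $Q'=(2\rho'\alpha'/D)Q$. By (4.9), $Q$ is bounded. There are three possibilities.

1. If $n\ge3$, nonzero solutions grow like $|\varphi|^{-(n-1)/(n-2)}$, so $Q=0$.
2. If $n=2$ and $D\not\equiv0$, the coefficient has a pole of order at least two. A bounded solution then vanishes to infinite order as $\varphi\to0$, together with its derivative.
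3. If $D\equiv0$, then $q\phi_x=0$. On a component of $\{q\ne0\}\cap J$ the field would be constant, so its right end would lie inside $J$, with $q=0$ there. Differentiating (4.9) from the left gives $PP_x=0$ at that point. But $P^2=4s^2\mu^2\ne0$ and $P_x=2\rho\mu sc\ne0$ there. So $q=0$ on $J$.

In each case $H\asymp\varphi^{2n}$ and $|H'|\asymp|\varphi|^{2n-1}$ near $x_1$. Then (4.12) gives (4.11), a contradiction. This completes Case B, where only the conservation of $|a|$ was used.

Conversely, (4.1) gives $\partial_ta=0$ for sine-Gordon. For any potential, translating the field by $X$ replaces $S$ by
$$
e^{-ikm_+X\sigma_3/2}\,S\,e^{ikm_-X\sigma_3/2}. \tag{4.13}
$$
So a travelling kink satisfies (4.2) with $\varpi=\frac12kv(m_+-m_-)$. We have reached the main result.

**Theorem 1.** *Let $V\ge0$ be real-analytic, with $V''>0$ at its zeros, and let $\phi$ be an admissible solution of (2.1). The following are equivalent.*

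1. *The law $\partial_ta=i\varpi(\lambda)a$, with $\varpi$ real, holds on some time interval, for a set of real $\lambda$ having a finite nonzero accumulation point.*
2. *Either $V$ is sine-Gordon, or $\phi$ is a vacuum, or $\phi$ is a single travelling kink.*

*If the series part of the data vanishes at one end at least, conservation of $|a|$ on such a set already implies that $V$ is sine-Gordon or $\phi$ is a vacuum.*

## 5. Specific potentials and collisions

### 5.1 Deformed sine-Gordon and polynomial models

Theorem 1 applies to all five potentials simulated in [9]. We set their overall mass scale to one.

- The deformation of Bazeia et al. [17], with exponent four, has $W=\frac32\sin\frac\phi2-\frac14\sin\phi$ and $\mathcal A=\frac3{16}\sin\phi$.
- The double sine-Gordon and truncated signum-Gordon potentials are positive combinations of several functions $1-\cos(\kappa\phi)$. Their zeros are nondegenerate, and $\mathcal A\not\equiv0$.
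- The $\phi^4$ potential, shifted to vanish at its minima, has $W=(6-\phi^2)/\sqrt{12}$ and $\mathcal A=-(2+\phi^2)/(4\sqrt{12})$.
- The $\phi^6$ potential $\frac12\phi^2(1-\phi^2/12+\phi^4/360)$ has one zero, which is nondegenerate.

Take any superposition of solitons that tends to vacua of one of these models and does not evolve as a single kink or a vacuum. On every time interval, the real values of $\lambda$ at which $a$ is constant then form a discrete subset of $\mathbb R\setminus\{0\}$. The constancy reported in [9], at sample values of $\lambda$, therefore cannot reflect a conserved generating function.

Symmetry gives a weaker property. If $\phi(-x,-t)=\phi(x,t)$, then (3.2) yields $a(\lambda,-t)=a(\lambda,t)$, the analogue of the mirror symmetry in [4].

### 5.2 Two separating kinks

One might still expect $a$ to settle to a constant after a collision. Let $K_1,K_2$ be kinks with $K_1(+\infty)=K_2(-\infty)=\phi_0$, and put $m_0=|W'(\phi_0)|$. Let $x_j(t)=x_j(0)+v_jt$, with $-1<v_1<v_2<1$. Suppose that
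$$
\phi=K_1(\gamma_1(x-x_1))+K_2(\gamma_2(x-x_2))-\phi_0+z,\qquad \|z\|_{H^1}+\|z_t\|_{L^2}=O(e^{-\epsilon t}) \tag{5.1}
$$
as $t\to+\infty$. Pure multi-kink solutions of this kind are constructed in [18].

The error also tends to zero in $L^1$. On $|x|\le2t$ this follows from Cauchy–Schwarz. For $R\ge2t$, the energy in $|x|>R$ at time $t$ is at most the energy in $|x|>3R/4$ at time $t+R/4$. By (5.1), the latter is $O(e^{-\epsilon'R})$. Summing over unit intervals bounds the remaining part of the $L^1$ norms of $z$ and $z_t$. In particular, $S$ is defined for real $\lambda\neq0$.

For real $\lambda$ the propagators are unitary, so changing $U$ changes $S$ by at most the $L^1$ norm of the difference. Up to $o(1)$, we may therefore use the Lax matrix of the first kink to the left of the midpoint, and that of the second to the right. At the midpoint, both inner Jost matrices equal $G(\phi_0)e^{ikm_0x\sigma_3/2}+o(1)$.

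Let $S_j$, with entries $a_j,b_j$, belong to the $j$-th boosted kink centred at the origin. By (4.13), $S$ equals
$$
S_2\,e^{ikm_0(x_2-x_1)\sigma_3/2}\,S_1+o(1),
$$
up to diagonal unitary factors on both sides. The functions $a_j,b_j$ are analytic near $\mathbb R\setminus\{0\}$. Outside sine-Gordon, none vanishes identically, by (3.3) and Lemma 1. This proves the following.

**Theorem 2.** *Let $V$ be as in Theorem 1, and let $\phi$ be a solution satisfying (5.1). For real $\lambda\ne0$, as $t\to+\infty$,*
$$
|a(\lambda,t)|=\left|a_1a_2-b_1\bar b_2\,e^{ikm_0(x_2(t)-x_1(t))}\right|+o(1).
$$
*If $V$ is not sine-Gordon, then for all $\lambda$ outside a discrete subset of $\mathbb R\setminus\{0\}$,*
$$
\limsup_{t\to+\infty}|a|^2-\liminf_{t\to+\infty}|a|^2=4\,|a_1a_2b_1b_2|>0 .
$$

By (3.2), the same oscillation occurs for incoming kinks as $t\to-\infty$. Each kink partly reflects the auxiliary wave, and the two reflections interfere at any separation.

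## 6. Concluding remarks

For admissible data, conservation of the deformed Jost function along one solution, other than a vacuum or a kink, identifies the sine-Gordon model. In every other model considered, the Jost function of a two-kink solution has no large-time limit at generic real $\lambda$.

These results concern exact conservation and exact limits for the pair (2.2). They do not exclude approximate conservation near sine-Gordon. Nor do they contradict the asymptotic conservation of the local charges of [4], which come from formal expansions in the spectral parameter. We have not treated the second Lax pair of [9]. The proof of Theorem 1 uses (2.5) to continue the spectral data to complex $\lambda$, and its extension to arbitrary decaying data remains open.
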